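\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Threshold for Detecting Latent Structure\\ in Arbitrary Quadratic Gaussian Models}
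\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inner products behind a Gaussian random geometric graph are quadratic forms in independent Gaussians. We ask when an \emph{arbitrary} family of uncorrelated quadratic forms in $m$ Gaussians can be told apart from independent noise. The answer is given by two Hilbert--Schmidt norms $\tau_3,\tau_4$, which generalize counts of triangles and four-cycles. With no structural assumption, the total variation distance is $O((\tau_3+\tau_4)\log^4 m)$, both at any polynomial precision and after thresholding. Under an operator norm condition it is $O(\tau_3+\tau_4)$ for the exact values. A test of degree at most four succeeds once the symmetrized versions of these norms are large. The analogous statement for cubic polynomials is false. As an application we locate, up to logarithms, the threshold for Gram matrices in which every vertex has its own covariance and an arbitrary set of pairs is observed.
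\end{abstract}

\section{Introduction}

Many models of networks are built from hidden Gaussian vectors, of which one sees only the inner products, exactly or after thresholding. As the hidden dimension grows, these observations come to resemble independent noise. Once the two are statistically indistinguishable, the data give no evidence that the hidden vectors exist.

The basic example is the graph $G(n,p,\alpha)$. Its vertices carry independent vectors $X_i\sim\cN(0,D_\alpha)$, where $D_\alpha=\operatorname{diag}(\alpha)$. Two vertices are adjacent when $\la X_i,X_j\ra$ exceeds the level that gives edge probability $p$. After the isotropic result of Bubeck, Ding, Eldan and R\'acz \cite{BDER}, the threshold was found by Eldan and Mikulincer and by Brennan, Bresler and Huang.

\begin{theorem}[\cite{EM,BBH22}]\label{thm:known}
Fix $p\in(0,1)$. Then $\TV(G(n,p,\alpha),G(n,p))$ tends to $0$ if $n^3\ll(\|\alpha\|_2/\|\alpha\|_3)^6$, and to $1$ if $n^3\gg(\|\alpha\|_2/\|\alpha\|_3)^6$.
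\end{theorem}

The threshold is attained by counting signed triangles. When only some inner products are revealed, closed walks of length four also matter \cite{BBH21}. The proofs of these results use an explicit density, a chain rule over vertices, or a decomposition into many independent terms. They leave open whether short cycles are decisive for a general reason, or whether a less symmetric model could hide structure that only an exhaustive search reveals. We address this question for all models whose observations are quadratic in the hidden Gaussians.

\begin{definition}[Quadratic vector]
Let $A_1,\dots,A_N$ be real symmetric $m\times m$ matrices with $\tr(A_aA_b)=2\delta_{ab}$, and let $g\sim\cN(0,I_m)$. The associated \emph{quadratic vector} $F\in\R^N$ is
\[
F_a=\tfrac12\big(g^\top A_ag-\tr A_a\big).
\]
Put $T_k(a_1,\dots,a_k)=\tr(A_{a_1}\cdots A_{a_k})$, and let $\tau_k=|T_k|$ be the Hilbert--Schmidt norm of this tensor.
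\end{definition}

The condition on the $A_a$ says that $F$ has identity covariance. Any family of quadratic forms in a centered Gaussian vector can be whitened to this form. The third and fourth cumulant tensors of $F$ are
\[
\kappa_3=T_3,\qquad \kappa_4(a,b,c,d)=T_4(a,b,c,d)+T_4(a,b,d,c)+T_4(a,c,b,d).
\]
So $|\kappa_4|\le3\tau_4$. We call $F$ \emph{cancellation-free} if $|\kappa_4|\ge\tau_4$. This holds whenever $T_4$ has nonnegative entries, and for all the Gram matrices considered below.

Let $Z\sim\cN(0,I_N)$ be independent of $g$. We write $F_\sigma=\sqrt{1-\sigma^2}F+\sigma Z$ for $F$ observed at precision $\sigma$. For arbitrary thresholds $t_a$, let $G=(\ind\{F_a\ge t_a\})_{a\le N}$, and let $G^{\rm ind}$ have independent coordinates with the same marginals as $G$. When the coordinates are pairs of vertices, $G$ is a random graph and $G^{\rm ind}$ is its Erd\H{o}s--R\'enyi counterpart.

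\begin{theorem}[Main result]\label{thm:main}
There are absolute constants $c,C>0$ such that every quadratic vector satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item Let $\sigma\in(0,1]$ and $\ell=\log(2m/\sigma)$. If $\tau_4\le c\ell^{-4}$, then
\[
\KL(F_\sigma,Z)\le C(\ell\tau_3^2+\ell^2\tau_4^2).
\]
In all cases, $\TV(F_\sigma,Z)\le C\ell^4(\tau_3+\tau_4)$.
\item For all thresholds, $\TV(G,G^{\rm ind})\le C\log^4(2m)\,(\tau_3+\tau_4)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
For $\sigma\in[0,1/2]$ we have $\TV(F_\sigma,Z)\ge1-C(|\kappa_3|+|\kappa_4|)^{-1/9}$. This is witnessed by thresholding the absolute value of a polynomial of degree at most four.
\end{theorem}

Thus, for every cancellation-free model at polynomial precision, tests of degree at most four are optimal among all tests, up to logarithmic factors in $\tau_3+\tau_4$.

The choice of norm is essential. Multivariate fourth moment bounds such as that of \cite{NPS} use $\Delta=\E|F|^4-\E|Z|^4$. Up to a factor of three, $\Delta$ is the \emph{trace} of the Gram matrix of the products $A_aA_b$, whereas $\tau_4$ is its Hilbert--Schmidt norm. For an off-diagonal $n\times n$ block of a Wishart matrix with $d$ degrees of freedom, $\Delta\asymp n^3/d$ but $\tau_4\asymp n^2/d$. The true threshold is $d\asymp n^2$ \cite{BBH21}.

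\begin{remark}[Degree two is necessary]
Consider the tensor PCA model \cite{MR}, with entries $\lambda g_ig_jg_k+\sqrt{1-\lambda^2}Z_{ijk}$ for $i<j<k\le n$ and $\lambda=n^{-7/8}$. It has identity covariance, $\kappa_3=0$, and $|\kappa_4|\le C\lambda^4n^3=Cn^{-1/2}$. Yet it is detectable. The maximum of its cubic form over $\{\pm1\}^n$ is at least of order $\lambda n^3$, against $O(n^2)$ for pure noise.
\end{remark}

\subsection{A Central Limit Theorem without Logarithms}

Write $A(z)=\sum_az_aA_a$ and $\rho=\E\|A(Z)\|$, where $\|\cdot\|$ is the operator norm. When $\rho$ is at most a small constant, neither the logarithms nor the noise are needed. Here $\Hel$ denotes Hellinger distance.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that if $\rho\le c$, then
\[
\TV(F,Z)\le\Hel(F,Z)\le C(\tau_3+\tau_4),\qquad \TV(G,G^{\rm ind})\le C(\tau_3+\tau_4).
\]
If $F$ is also cancellation-free, then $\TV(F,Z)\asymp\min(1,|\kappa_3|+|\kappa_4|)$ with absolute constants.
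\end{theorem}

To apply these results to geometry, let $H$ be a simple graph on $[n]$ and let $X_i\sim\cN(0,\Sigma_i)$ be independent vectors in $\R^d$. The covariances need not be equal or commute. Assume $v_{ij}=\tr(\Sigma_i\Sigma_j)>0$ on edges, and set
\[
W=\Big(\frac{\la X_i,X_j\ra}{\sqrt{v_{ij}}}\Big)_{ij\in E(H)},\qquad
w_k=\sum_{(i_1,\dots,i_k)}\frac{(\tr\Sigma_{i_1}\cdots\Sigma_{i_k})^2}{v_{i_1i_2}v_{i_2i_3}\cdots v_{i_ki_1}},
\]
where the sum is over closed walks of length $k$ in $H$.

\begin{corollary}\label{cor:gram}
\begin{enumerate}[label=(\alph*)]
\item If $w_3+w_4\ll\log^{-8}(nd)$, then $\TV(W_\sigma,Z)\to0$ for $\sigma=(nd)^{-O(1)}$, and every geometric graph obtained by thresholding $W$ satisfies $\TV(G,G^{\rm ind})\to0$. If $w_3+w_4\to\infty$, then $\TV(W_\sigma,Z)\to1$ for all $\sigma\in[0,1/2]$.
\item Let all $\Sigma_i=I_d$. Counting triangles, four-cycles, two-edge paths and edges of $H$,
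\[
\TV(W,Z)\asymp\min\Big(1,\ \sqrt{\#C_3/d}+\sqrt{\#C_4+\#P_2+\#E}\,/d\Big).
\]
\item Let all $\Sigma_i=D_\alpha$, and let $H$ be complete with $n\ge3$. Then $\TV(W,Z)\asymp\min(1,n^{3/2}\|\alpha\|_3^3/\|\alpha\|_2^3)$. The same holds if the standardized diagonal entries are also observed.
\end{enumerate}
\end{corollary}

Parts (b) and (c) show that Theorem~\ref{thm:sharp} contains the classical cases without loss. Part (b) dispenses with the extra hypothesis on star counts in the general convergence theorem of \cite{BBH21}. Part (c) includes the Wishart theorem of \cite{BBH22} and the version with diagonal conjectured there.

We have not shown that the bound of Theorem~\ref{thm:sharp} holds without the hypothesis on $\rho$, nor that $\tau_4\lesssim|\kappa_4|$ for all quadratic vectors. Our converse concerns real-valued observations. Thresholding can destroy information, especially in sparse graphs, so Theorem~\ref{thm:main}(b) need not be tight there.

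\subsection{Techniques}

Theorem~\ref{thm:main} is proved by revealing more and more information. The divergence from Gaussian is at most a logarithm times the Stein discrepancy \cite{LNP}. For a quadratic vector, this discrepancy measures how well the \emph{quadratic} forms $g^\top A_aA_bg$ can be predicted from the data. We add noisy observations of exactly these forms. By the I-MMSE identity, the divergence then triples, up to an error of order $\ell\tau_3^2+\ell^2\tau_4^2$. The enlarged observation is again a noisy quadratic vector, with almost the same $\tau_4$, so the step can be repeated. After $O(\ell)$ steps the divergence would exceed a trivial upper bound, unless it was small at the start. Only in degree two does this step preserve the class of models.

For Theorem~\ref{thm:sharp} we write the likelihood ratio as $\E_t\,e^{K(y+it)}$, where $K$ is the non-Gaussian part of the cumulant generating function. On a suitable convex set, the fourth derivative of $K$ has Hilbert--Schmidt norm $O(\tau_4)$. The means of the lower derivatives are known exactly by holomorphy, so three applications of the Poincar\'e inequality control $K'$. The remaining frequencies $t$ are those for which $A(t)$ has large eigenvalues. They are handled by an energy-entropy argument (Lemma~\ref{lem:tail}).

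\subsection{Related Work}

The Wishart transition at $d\asymp n^3$ is due to \cite{BDER,JL}. It was extended to log-concave entries in \cite{BG}, and refined in \cite{RR} and, by a Fourier method, in \cite{CW19}. The closest results to ours are the anisotropic and masked theorems \cite{EM,BBH22,BBH21}. Recent work treats bipartite graphs with noisy observations \cite{GPS}, the critical window \cite{MW}, and sparse spherical graphs \cite{HMS,DMSWX}. Statistical-to-computational gaps in tensor central limit theorems are studied in \cite{DK}.

The fourth moment theorem is due to Nualart and Peccati \cite{NuP}. Nourdin and Peccati \cite{NP} showed that third and fourth cumulants give the optimal total variation rate in dimension one, and \cite{CCL} obtains optimal rates in fixed dimension. The entropic bounds of \cite{NPS,LNP} are the starting point of our main proof.

Perturbing a model by weak side information is a standard device in Bayesian inference, see e.g.\ \cite{DAM}. Iterating a functional inequality over higher derivatives is familiar from \cite{AW}. Barvinok and Rudelson \cite{BR} analyze the determinantal Fourier integral of Lemma~\ref{lem:tail} in order to solve quadratic systems, under the hypothesis $\|\sum_aA_a^2\|\le c/N$.

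\subsection{Notation and Preliminaries}

The letters $c,C$ denote positive absolute constants whose values may vary. We write $|\cdot|$ for the Euclidean norm of a vector, matrix, operator or tensor, and $\la\cdot,\cdot\ra$ for the matching inner product. For matrices, $\|\cdot\|_q$ is the Schatten norm. Let $\cV$ be the Euclidean space of real symmetric $m\times m$ matrices, and let $\Pi_L$ be the projection onto a subspace $L\subseteq\cV$. The standard Gaussian measure is $\gamma$. We use $\Hel^2=\int(\sqrt p-\sqrt q)^2$, which satisfies $\TV\le\Hel$ and is subadditive over products.

With $\Psi=\sum_aA_a\otimes A_a$, we have $\tau_k^2=\tr\Psi^k$. For a unit vector $t$ we have $(\tr A(t)^2)^2/m\le\tr A(t)^4\le\tau_4$. Hence
\begin{equation}\label{eq:basic}
\tau_4\ge 4/m,\qquad \max_{|t|=1}\|A(t)\|\le\tau_4^{1/4}.
\end{equation}

We use the following published results.
\begin{enumerate}[label=(F\arabic*)]
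\item \emph{HSI inequality} \cite{LNP}. Let $Y$ be centered with a smooth density. Suppose $\E[Y\varphi(Y)]=\E[\Gamma(Y)\nabla\varphi(Y)]$ for all test functions $\varphi$, and put $\mathsf S^2=\E|\Gamma(Y)-I|^2$. Then $\KL(Y,Z)\le\frac12\mathsf S^2\log(1+\mathcal I/\mathsf S^2)$, where $\mathcal I$ is the Fisher information of $Y$ relative to $\gamma$.
\item \emph{I-MMSE identity} \cite{GSV}. If $\E|X|^2<\infty$, then $\frac{d}{du}I(X;\sqrt uX+Z)=\frac12\E\big|X-\E[X\mid\sqrt uX+Z]\big|^2$.
\item \emph{Strong log-concavity} \cite{BGL,Har}. Let $\pi\propto e^{-V}$ on a convex set, with $\nabla^2V\succeq aI$. Then $\operatorname{Var}_\pi\varphi\le a^{-1}\E_\pi|\nabla\varphi|^2$ and $\log\E_\pi e^{\varphi-\E_\pi\varphi}\le\operatorname{Lip}(\varphi)^2/(2a)$. If $\pi$ is centered and $\varphi$ is convex, then $\E_\pi\varphi\le\E\varphi(Z/\sqrt a)$.
\item \emph{Carbery--Wright inequality} \cite{CW01}. A polynomial $q$ of degree at most $k$ in Gaussian variables satisfies $\PP(|q|\le u\|q\|_{L^2})\le Cku^{1/k}$.
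\item \emph{Sudakov's inequality} \cite{LT}. A set $T$ with $\E\sup_{t\in T}\la Z,t\ra\le w$ can be partitioned into at most $\exp(Cw^2/u^2)$ sets of diameter at most $u$.
\end{enumerate}

\section{Proof of Main Results}

\subsection{Detection Lower Bound for All Quadratic Vectors}

Let $\xi=(gg^\top-I)/\sqrt2\in\cV$, a centered vector with identity covariance. If $L$ is the span of the $A_a$, then $F$ is $\Pi_L\xi$ written in the orthonormal basis $A_a/\sqrt2$. In this subsection $Z$ also denotes a standard Gaussian in $\cV$.

For a positive semidefinite operator $S$ on $\cV$, define
\[
Q=Q(S)=I-(I+S)^{-1},\qquad Y_S=Q^{1/2}\xi+(I-Q)^{1/2}Z,\qquad D(S)=\KL(Y_S,Z).
\]
Thus $Y_S$ is the whitened version of $S^{1/2}\xi+Z$. Computing differential entropies gives
\begin{equation}\label{eq:D}
D(S)=\tfrac12\log\det(I+S)-I(\xi;Y_S)\le\tfrac12\tr S .
\end{equation}
The resolvent identity gives, for $P\succeq0$,
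\begin{equation}\label{eq:res}
|Q(S+P)-Q(S)|\le|P|.
\end{equation}

Fix an orthonormal basis $(V_i)$ of $\cV$. Let $B_i=Q^{1/2}V_i$ and $C_{ij}=\frac12(B_iB_j+B_jB_i)$. Define a symmetric $m^2\times m^2$ matrix $\Psi_Q$ and a positive semidefinite operator $P_Q$ on $\cV$ by
\[
\Psi_Q=\sum_iB_i\otimes B_i=\sum_{i,j}\la V_i,QV_j\ra\,V_i\otimes V_j,\qquad
P_Q=\sum_{i,j}\la C_{ij},\cdot\,\ra\,C_{ij}.
\]
The second formula for $\Psi_Q$ shows that $|\Psi_Q-\Psi_{Q'}|=|Q-Q'|$. The first shows that $\tr\Psi_Q^k=\sum(\tr B_{i_1}\cdots B_{i_k})^2$. Since $\la C_{ij},B_k\ra=\tr B_iB_jB_k$ and $\la C_{ij},C_{kl}\ra=\frac12(\tr B_iB_jB_kB_l+\tr B_iB_jB_lB_k)$, we obtain
\begin{equation}\label{eq:P}
\la P_Q,Q\ra=\tr\Psi_Q^3,\qquad |P_Q|^2\le\tr\Psi_Q^4.
\end{equation}

\begin{lemma}\label{lem:step}
For every $S\succeq0$ and $h>0$, with $Q=Q(S)$,
\[
D(S)\le\tfrac12\log(1+m^2\tr S)\Big[2\tr\Psi_Q^3+h\tr\Psi_Q^4+m^{-2}+\tfrac4hD(S+hP_Q)\Big].
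\]
\end{lemma}

\begin{proof}
Write $Y=Y_S$, $P=P_Q$ and $\hat\xi=\E[\xi\mid Y]$. Let $M(S)$ be the covariance operator of $\hat\xi$.

The $i$th coordinate of $Q^{1/2}\xi$ is $\la B_i,\xi\ra$, whose gradient in $g$ is $\sqrt2B_ig$. Gaussian integration by parts gives $\E[\la B,\xi\ra u(g)]=2^{-1/2}\E\la Bg,\nabla u(g)\ra$. Integrating by parts in $Z$ as well,
\[
\E[Y_i\varphi(Y)]=\sum_j\E\big[\big((I-Q)_{ij}+g^\top B_iB_jg\big)\partial_j\varphi(Y)\big]
=\sum_j\E\big[\big(\delta_{ij}+\sqrt2\la C_{ij},\hat\xi\ra\big)\partial_j\varphi(Y)\big].
\]
So (F1) applies with $\mathsf S^2=2\la P,M(S)\ra$.

The score of $Y$ is $-\E[(I-Q)^{-1/2}Z\mid Y]$, so its second moment is at most $\tr(I+S)$. As $Y$ has identity covariance, this gives $\mathcal I\le\tr S$. The function $x\mapsto x\log(1+\mathcal I/x)$ is increasing, and therefore
\begin{equation}\label{eq:hsi}
D(S)\le\tfrac12(\mathsf S^2+m^{-2})\log(1+m^2\tr S).
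\end{equation}

It remains to bound $\mathsf S^2$. Observing $Y_{S+uP}$ is equivalent to observing $Y_S$ together with $\sqrt uP^{1/2}\xi+Z'$, where $Z'$ is fresh noise. Indeed, both experiments have a sufficient statistic distributed as $(S+uP)\xi+\cN(0,S+uP)$. In particular $M(S+uP)\succeq M(S)$. Apply (F2) conditionally on $Y_S$ and use \eqref{eq:D} and \eqref{eq:res}:
\[
\frac{d}{du}D(S+uP)=\tfrac12\la P,\,M(S+uP)-Q(S+uP)\ra\ge\tfrac12\la P,M(S)-Q\ra-\tfrac u2|P|^2 .
\]
Integrate over $[0,h]$ and use $D(S)\ge0$. This yields
\[
\mathsf S^2=2\la P,M(S)\ra\le2\la P,Q\ra+h|P|^2+\tfrac4hD(S+hP).
\]
The lemma follows from \eqref{eq:P} and \eqref{eq:hsi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\delta=\sqrt{\tau_4}=\|\Psi\|_4$, $h=24\ell$ and $k=\lceil4\ell\rceil$. The hypothesis $\tau_4\le c\ell^{-4}$ ensures $kh\delta\le1/2$ and $\delta\le1$. Define
\[
S_0=(\sigma^{-2}-1)\Pi_L,\qquad S_{j+1}=S_j+hP_{Q_j},\qquad Q_j=Q(S_j),\qquad \Psi_j=\Psi_{Q_j}.
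\]
Then $D(S_0)=\KL(F_\sigma,Z)$ and $\Psi_0=\frac12(1-\sigma^2)\Psi$.

We claim that $\|\Psi_j\|_4\le\delta$ for all $j\le k$. Suppose this holds for all $i<j$. Then $|P_{Q_i}|\le\delta^2$ by \eqref{eq:P}, and so by \eqref{eq:res}
\[
|\Psi_j-\Psi_0|\le jh\delta^2\le\delta/2 .
\]
Since $\|\Psi_0\|_4\le\delta/2$ and $\|\cdot\|_4\le|\cdot|$, the claim follows by induction. Consequently $\tr\Psi_j^4\le\tau_4^2$. By H\"older's inequality,
\[
\tr\Psi_j^3=\tr\Psi_0^3+\tr\big[(\Psi_j-\Psi_0)(\Psi_j^2+\Psi_j\Psi_0+\Psi_0^2)\big]\le\tau_3^2+3jh\tau_4^2 .
\]
Also $\|S_j\|\le\|S_0\|+kh\delta^2\le\sigma^{-2}$. Hence $\tr S_j\le m^2\sigma^{-2}$ and $\log(1+m^2\tr S_j)\le4\ell$.

We have $m^{-2}\le h\tau_4^2$ by \eqref{eq:basic}. Lemma~\ref{lem:step} now gives, for $j<k$,
\[
D(S_j)\le2\ell\big(2\tau_3^2+(6j+2)h\tau_4^2\big)+\tfrac13D(S_{j+1}).
\]
Iterating,
\[
D(S_0)\le C(\ell\tau_3^2+\ell^2\tau_4^2)+3^{-k}D(S_k).
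\]
By \eqref{eq:D}, the last term is at most $e^{-4\ell}m^2\sigma^{-2}\le m^{-2}\le\tau_4^2$. This proves the first claim. The second follows from Pinsker's inequality if $\tau_4\le c\ell^{-4}$, and is trivial otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may assume $\tau_4\le c\log^{-4}(2m)$. Take $\sigma=m^{-8}$, and let $\tilde G$ be obtained by applying the same thresholds to $F_\sigma$. We have $\|F_a-t_a\|_{L^2}\ge1$ and $\E(F_a-F_{\sigma,a})^2\le2\sigma^2$. By (F4) and Chebyshev's inequality,
\[
\PP(G_a\ne\tilde G_a)\le\PP(|F_a-t_a|\le\sigma^{4/5})+\PP(|F_a-F_{\sigma,a}|>\sigma^{4/5})\le C\sigma^{2/5}.
\]
Since $N\le m^2$, both $\TV(G,\tilde G)$ and $\TV(G^{\rm ind},\tilde G^{\rm ind})$ are at most $C/m\le C\tau_4$.

Among product laws $\nu$, the divergence $\KL(\tilde G,\nu)$ is minimized by the product of the marginals. Comparing with the law of the thresholded $Z$ and using data processing, we get $\KL(\tilde G,\tilde G^{\rm ind})\le\KL(F_\sigma,Z)$. Part (a) and Pinsker's inequality complete the proof.
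\end{proof}

\subsection{Detection Upper Bound}

\begin{lemma}\label{lem:test}
Let $U$ be a centered random vector with identity covariance whose coordinates are polynomials of degree at most two in Gaussians. Let $\kappa=|\kappa_3(U)|+|\kappa_4(U)|$. Then $\TV(U,Z)\ge1-C\kappa^{-1/9}$. If $\TV(U,Z)\le1/2$, then $\kappa^3\le C\,\TV(U,Z)\,\Hel^2(U,Z)$.
\end{lemma}

\begin{proof}
Assume $\kappa>0$, and choose $k\in\{3,4\}$ with $|\kappa_k|\ge\kappa/2$. Define the Hermite tensors $H_j$ by $e^{z\cdot y-z\cdot z/2}=\sum_j\la H_j(y),z^{\otimes j}\ra/j!$, and put $\theta(y)=\la\kappa_k,H_k(y)\ra/|\kappa_k|$. The generating function gives $\E H_k(U)=\kappa_k$. Hence
\[
\E\theta(U)=|\kappa_k|,\qquad\E\theta(Z)=0,\qquad\E\theta(Z)^2=k!.
\]
The variable $\theta(U)$ is a Gaussian polynomial of degree at most $8$, and $x:=\|\theta(U)\|_{L^2}\ge\kappa/2$. Consider the test $\{|\theta|>x^{1/17}\}$. Chebyshev's inequality and (F4) give $\TV(U,Z)\ge1-Cx^{-2/17}$, which proves the first claim.

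If $\TV(U,Z)\le1/2$, this inequality forces $x\le C$. Hypercontractivity then gives $\E|\theta(U)|^3+\E|\theta(Z)|^3\le C$. Let $p,q$ be densities of $U,Z$ with respect to a common measure. By Cauchy--Schwarz, $\int|\theta|^{3/2}|p-q|\le C\,\Hel(U,Z)$. By H\"older's inequality,
\[
|\kappa_k|=\int\theta\,(p-q)\le\Big(\int|p-q|\Big)^{1/3}\Big(\int|\theta|^{3/2}|p-q|\Big)^{2/3},
\]
and the second claim follows.
\end{proof}

Theorem~\ref{thm:converse} is the first claim applied to $U=F_\sigma$, since $\kappa_k(F_\sigma)=(1-\sigma^2)^{k/2}\kappa_k(F)$.

\subsection{Detection Lower Bound without Logarithms}

The next lemma is proved in Section~\ref{sec:tail}.

\begin{lemma}\label{lem:tail}
Let $L\subseteq\cV$ be a nonzero subspace and $\Xi$ a standard Gaussian in $L$. Put $r=\E\|\Xi\|$ and $s=\max\{\|X\|:X\in L,\ |X|=1\}$. If $r\le c$, then
\[
\int_{X\in L,\ \|X\|>1/50}\det(I+X^2)^{-1/4}\,dX\le Ce^{-c/s^2}\int_{X\in L,\ \|X\|\le1/50}\det(I+X^2)^{-1/4}\,dX .
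\]
\end{lemma}

Put $\eps=\tau_3+\tau_4$. For the upper bounds we may assume $\eps\le1$. On the convex tube $\{z\in\mathbb C^N:\|A(\operatorname{Re}z)\|<1\}$, define a holomorphic function $K$ with $K(0)=0$ by
\begin{equation}\label{eq:K}
\E e^{z\cdot F}=\det(I-A(z))^{-1/2}e^{-\tr A(z)/2}=e^{z\cdot z/2+K(z)} .
\end{equation}
Below, $z=y+it$ with $y,t$ independent standard Gaussians in $\R^N$. Let $\Omega=\{z:\|A(z)\|\le1/20\}$, and let $\nu$ be the law of $z$ conditioned on $\Omega$.

\begin{lemma}\label{lem:bulk}
We have $\E_\nu e^K=1$ and $\E_\nu|e^K-1|^2\le C\eps^2$.
\end{lemma}

\begin{proof}
The set $\Omega$ is convex, and $\nu$ is invariant under $z\mapsto e^{i\phi}z$. So every function $f$ holomorphic near $\Omega$ satisfies $\E_\nu f=f(0)$. This gives the first claim. Together with (F3), it also gives, for tensor-valued holomorphic $f$,
\begin{equation}\label{eq:holo}
\E_\nu|f|^2\le|f(0)|^2+2\E_\nu|f'|^2 .
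\end{equation}

Let $R=(I-A(z))^{-1}$. On $\Omega$ we have $\|R-I\|\le1/19$. Differentiating \eqref{eq:K} gives $K'(0)=0$ and
\[
\partial_a\partial_bK=\tfrac12\tr(RA_aRA_b)-\delta_{ab}.
\]
Hence $K''(0)=0$ and $K'''(0)=T_3$. Moreover, $K^{(4)}$ is half the sum of six index permutations of the tensor $\tr(RA_aRA_bRA_cRA_d)$. By H\"older's inequality for Schatten norms,
\[
\sum_{a,b,c,d}|\tr(RA_aRA_bRA_cRA_d)|^2=\tr\big[(R\otimes\bar R)\Psi\big]^4\le\|R\|^8\tau_4^2 .
\]
So $|K^{(4)}|\le C\tau_4$ on $\Omega$. Applying \eqref{eq:holo} to $K'$, $K''$ and $K'''$ gives $\E_\nu|K'|^2\le C\eps^2$.

Now let $u=2\operatorname{Re}K$, viewed as a function on $\R^{2N}$. Then $\E_\nu u=0$ and $|\nabla u|=2|K'|$. Since $|A(w)|^2=2|w|^2$, we have on $\Omega$
\[
|K''[w,w]|\le\|R-I\|(\|R\|+1)|w|^2\le|w|^2/8 .
\]
Thus $\|\nabla^2u\|\le1/4$. For $\beta\in[0,1]$, the measure $\nu_\beta\propto e^{\beta u}\nu$ therefore satisfies (F3) with $a=3/4$.

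Let $J(\beta)=\E_{\nu_\beta}|\nabla u|^2$. The gradient of $|\nabla u|^2$ has norm at most $|\nabla u|/2$. By Cauchy--Schwarz and (F3),
\[
J'(\beta)=\operatorname{Cov}_{\nu_\beta}(u,|\nabla u|^2)\le\tfrac23J(\beta).
\]
So $J(\beta)\le2J(0)\le C\eps^2$. The function $\beta\mapsto\log\E_\nu e^{\beta u}$ vanishes at $0$ together with its derivative. Its second derivative is $\operatorname{Var}_{\nu_\beta}u\le\frac43J(\beta)$. We conclude that
\[
\E_\nu|e^K-1|^2=\E_\nu e^u-1\le e^{C\eps^2}-1\le C\eps^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\cB=\{y\in\R^N:\|A(y)\|\le1/40\}$, so that $\cB+i\cB\subseteq\Omega$. Gaussian concentration, $\rho\le c$ and \eqref{eq:basic} give $\gamma(\cB^c)\le e^{-c/\sqrt{\tau_4}}\le C\tau_4^2$.

Fix $y\in\cB$. Put $R=(I-A(y))^{-1}$ and $B(t)=R^{1/2}A(t)R^{1/2}$. By \eqref{eq:K}, as functions of $t$,
\[
e^{-|t|^2/2}\,|e^{K(y+it)}|\ \propto\ |\E e^{(y+it)\cdot F}|\ \propto\ \det(I+B(t)^2)^{-1/4}.
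\]
The eigenvalues of $R$ lie in $[\frac{40}{41},\frac{40}{39}]$. Hence $|B(t)|\ge|t|$ and $\frac{40}{41}\|A(t)\|\le\|B(t)\|\le2\|A(t)\|$. A standard Gaussian in the subspace $B(\R^N)$ is thus $B(t)$ for a Gaussian $t$ with covariance at most $I$. So this subspace has $r\le2\rho$ and $s\le2\tau_4^{1/4}$. Also, $t\notin\cB$ implies $\|B(t)\|>1/50$. Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:tailuse}
\E_t\big[\ind_{t\notin\cB}|e^{K(y+it)}|\big]\le C\tau_4^2\;\E_t\big[\ind_{t\in\cB}|e^{K(y+it)}|\big].
\end{equation}

In particular, $t\mapsto\E e^{(y+it)\cdot F}$ is integrable for each $y\in\cB$. Taking $y=0$, we see that $F$ has a continuous density $p$. For $y\in\cB$, apply Fourier inversion to $x\mapsto e^{y\cdot x}p(x)$ at the point $x=y$. By \eqref{eq:K}, the likelihood ratio $\Lambda$ of $F$ with respect to $\gamma$ satisfies
\[
\Lambda(y)=\E_t\,e^{K(y+it)},\qquad y\in\cB .
\]
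On $\cB$, write $\Lambda-1=a+b$, where $a(y)=\E_t[\ind_\Omega(e^K-1)]$ is defined for all $y$. By Lemma~\ref{lem:bulk}, $\int a\,d\gamma=0$ and $\|a\|_{L^2(\gamma)}\le C\eps$.

If $y\in\cB$ and $y+it\notin\Omega$, then $t\notin\cB$. So \eqref{eq:tailuse} and the bound on $\gamma(\cB^c)$ give
\[
|b(y)|\le C\tau_4^2\big(1+\E_t[\ind_\Omega|e^K-1|]\big),
\]
and hence $\|b\ind_\cB\|_{L^2(\gamma)}\le C\eps^2$. It follows from Cauchy--Schwarz that
\[
\PP(F\notin\cB)=\gamma(\cB^c)+\int_{\cB^c}a\,d\gamma-\int_\cB b\,d\gamma\le C\eps^2 .
\]
Therefore
\[
\Hel^2(F,Z)\le\int_\cB(\Lambda-1)^2d\gamma+\gamma(\cB^c)+\PP(F\notin\cB)\le C\eps^2 .
\]

For the statement on $G$, let $G^Z$ be the thresholded $Z$. Data processing gives $\Hel(G,G^Z)\le C\eps$. Each coordinate $F_a$ is itself a quadratic vector, and its value of $\rho$ is no larger, by Jensen's inequality. So
\[
\Hel^2(G^{\rm ind},G^Z)\le\sum_a\Hel^2(F_a,Z_a)\le C\sum_a\big((\tr A_a^3)^2+(\tr A_a^4)^2\big)\le C\eps^2 .
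\]
The triangle inequality gives the bound on $\TV(G,G^{\rm ind})$.

Finally, if $F$ is cancellation-free then $|\kappa_3|+|\kappa_4|\asymp\eps$. Inserting $\Hel\le C\eps$ into Lemma~\ref{lem:test} gives $\TV(F,Z)\ge c\min(1,\eps)$.
\end{proof}

\subsection{Gram Matrices and Random Geometric Graphs}

\begin{proof}[Proof of Corollary~\ref{cor:gram}]
(a) Write $X_i=\Sigma_i^{1/2}g_i$. Then $W$ is a quadratic vector with $m=nd$. The matrix $A_{ij}$ has the block $\Sigma_i^{1/2}\Sigma_j^{1/2}/\sqrt{v_{ij}}$ in position $(i,j)$ and its transpose in position $(j,i)$. So $T_k(e_1,\dots,e_k)$ is the sum of
\[
\tr(\Sigma_{i_1}\cdots\Sigma_{i_k})\big/\sqrt{v_{e_1}\cdots v_{e_k}}
\]
over the closed walks $(i_1,\dots,i_k)$ that traverse $e_1,\dots,e_k$ in order. There is at most one such walk, unless all the edges are equal and $k$ is even. In that case there are two, with equal weights. Hence $\tau_3^2=w_3$ and $w_4\le\tau_4^2\le2w_4$.

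Consider four edges that can be arranged in a closed walk. If they form a four-cycle, only one of the three terms of $\kappa_4$ can be nonzero. Otherwise every term is a nonnegative multiple of an expression $\tr(\Sigma_i\Sigma_j\Sigma_i\Sigma_l)\ge0$. In both cases the entry of $\kappa_4$ is at least the entry of $T_4$ in absolute value. So $W$ is cancellation-free, and Theorems~\ref{thm:main} and~\ref{thm:converse} apply.

For (b) and (c), it suffices to compute $\eps=\tau_3+\tau_4$ and to check that $\rho\le C\eps^{\beta}$ for a fixed $\beta>0$. Indeed, Theorem~\ref{thm:sharp} then applies when $\eps$ is below a small constant. Above that constant, Lemma~\ref{lem:test} and $\Hel^2\le2$ give $\TV\ge c$. Normalize $\|\alpha\|_2=1$, and let $M_H$ be the adjacency matrix of $H$. When all $\Sigma_i=D_\alpha$,
\[
w_k=\|\alpha\|_k^{2k}\tr M_H^k,\qquad A(Z)=Z_H\otimes D_\alpha,
\]
where $Z_H$ is symmetric with independent standard Gaussians on the edges of $H$.

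(b) Here $w_3=6\#C_3/d$ and $w_4=(8\#C_4+4\#P_2+2\#E)/d^2$. The noncommutative Khintchine inequality with exponent $8$ (see \cite{Tro}) gives
\[
\E\|Z_H\|\le C\Big(\sum_i\deg(i)^4\Big)^{1/8}\le C(\tr M_H^4)^{1/4}.
\]
So $\rho\le Cw_4^{1/4}$.

(c) Here $\tau_3\asymp n^{3/2}\|\alpha\|_3^3$ and $\tau_4\asymp n^2\|\alpha\|_4^4\le C\tau_3^{4/3}$. Also $\rho\le C\sqrt n\|\alpha\|_\infty\le C\tau_3^{1/3}$. When the diagonal is included, $Z_H$ becomes a GOE matrix and the $A_a$ have nonnegative entries. Moreover $\tau_k^2=\|\alpha\|_k^{2k}\tr\Theta^k$, where $\Theta(X)=\tr(X)I+X^\top$ acts on $n\times n$ matrices. Since $\tr\Theta^3=(n+1)^3+n-1$ and $\tr\Theta^4=(n+1)^4+n^2-1$, the same estimates hold.
\end{proof}

\section{Proof of the Fourier Tail Bound}\label{sec:tail}

This section proves Lemma~\ref{lem:tail}. The integrand is not log-concave and has only polynomial decay. We compare it with a log-concave measure, paying separately for the large eigenvalues.

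Let $x_0=1/50$, $f(x)=\frac14\log(1+x^2)$ and $V(X)=\tr f(X)$, so that the integrand is $e^{-V}$. Let $\tilde f$ be the even $C^2$ function that equals $f$ on $[-x_0,x_0]$ and has constant second derivative outside. Put $\tilde V(X)=\tr\tilde f(X)$. We have $\frac12-\frac32x_0^2\le\tilde f''\le\frac12$. Hence $\tilde f'(x)=x/2-e(x)$, where $e$ is $\frac32x_0^2$-Lipschitz.

For symmetric $X,Y$ with eigenpairs $(x_i,u_i)$ and $(y_j,v_j)$, and any real functions $\varphi,\psi$,
\[
\la\varphi(X)-\varphi(Y),\psi(X)-\psi(Y)\ra=\sum_{i,j}(\varphi(x_i)-\varphi(y_j))(\psi(x_i)-\psi(y_j))\la u_i,v_j\ra^2 .
\]
So $X\mapsto e(X)$ is $\frac32x_0^2$-Lipschitz for $|\cdot|$, and $\tilde V$, whose gradient is $\tilde f'(X)$, is $\frac14$-strongly convex.

Let $\tilde Z=\int_Le^{-\tilde V}$, and let $\pi$ be the probability measure $e^{-\tilde V}/\tilde Z$ on $L$. It is symmetric, so (F3) gives
\begin{equation}\label{eq:pi}
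\E_\pi\|Y\|\le2r,\qquad\log\E_\pi e^{\Phi}\le\E_\pi\Phi+2\operatorname{Lip}(\Phi)^2 .
\end{equation}
We also have $s\le2r$. To see this, take a unit $X\in L$ and a unit vector $v$ with $|v^\top Xv|=s$. Then $v^\top\Xi v$ is a centered Gaussian with standard deviation $|\Pi_L(vv^\top)|\ge s$.

Define the \emph{excess} $U(X)$ by applying $x\mapsto\operatorname{sign}(x)(|x|-x_0)_+$ to the eigenvalues of $X$. For $U\in\cV$ with eigenvalues $u_i$, set
\[
\lambda(U)=\sum_i\log(1+|u_i|),\qquad\cost(U)=\lambda(U)+\dist(U,L)^2 .
\]
For $u\ge0$ and $x=x_0+u$, we have $x(1+u)\ge\max(x_0,x^2)\ge x_0(1+x^2)/2$. This says $f'(x_0+u)\ge x_0/(4(1+u))$. Integrating in $u$,
\begin{equation}\label{eq:split}
V(X)\ge\tilde V(X-U(X))+\tfrac{x_0}4\lambda(U(X)).
\end{equation}

We first show that matrices of bounded cost have small entropy after projection to $L$. For $j\ge0$, let $n_j(U)=\sum_i\min(1,2^{-j}|u_i|)$. Treating $|u_i|\le1$ and $|u_i|>1$ separately gives
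\begin{equation}\label{eq:nj}
n_0(U)\le2\lambda(U),\qquad\sum_{j\ge0}n_j(U)\le6\lambda(U).
\end{equation}

\begin{lemma}\label{lem:nuclear}
If $n_j(U),n_j(U')\le n$, then $\|U-U'\|_1\le\sqrt{2n}\,|U-U'|+5\cdot2^jn$.
\end{lemma}

\begin{proof}
Split each matrix according to whether its eigenvalues exceed $2^j$ in absolute value. Each large part has rank at most $n$. Each small part has nuclear norm at most $2^jn$ and Euclidean norm at most $2^j\sqrt n$. Therefore $\|U-U'\|_1\le\sqrt{2n}\,(|U-U'|+2^{j+1}\sqrt n)+2^{j+1}n$.
\end{proof}

\begin{lemma}\label{lem:cover}
For $k\ge1$, the set $\{U:\cost(U)\le k\}$ can be partitioned into at most $\exp(C\sqrt k+Cr^2k)$ cells whose projections to $L$ have diameter at most $x_0^2\sqrt k$.
\end{lemma}

\begin{proof}
First group the matrices by the sequence $p_j=\lfloor n_j(U)\rfloor$, $j\ge0$. By \eqref{eq:nj}, this sequence is a partition of an integer at most $6k$. So there are at most $e^{C\sqrt k}$ groups.

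Fix a group, and let $J$ be the first index with $p_J=0$. Every member has $n_J(U)<1$, so $|U|\le\|U\|_1<2^J$. The projection of the group therefore has diameter at most $2^{J+1}\sqrt k$. We refine the group at the levels $j=J,J-1,\dots,0$ in turn.

At level $j$, we are given a piece whose projection has diameter at most $2^{j+1}\sqrt k$. Its members lie within $\sqrt k$ of $L$, so its own diameter is at most $2^{j+2}\sqrt k$. Apply Lemma~\ref{lem:nuclear} with $n=p_j+1\le7k$. The piece has nuclear diameter at most $C2^j\sqrt{nk}$. Since $\la\Xi,U-U'\ra\le\|\Xi\|\,\|U-U'\|_1$, its projection has Gaussian width at most $Cr2^j\sqrt{nk}$. By (F5), it splits into at most $\exp(Cr^2(p_j+1))$ pieces of projected diameter at most $x_0^22^j\sqrt k$. These pieces meet the requirement of level $j-1$.

Finally, $\sum_{j\le J}(p_j+1)\le12k+1$, which gives the stated count.
\end{proof}

The next two lemmas bound the contributions of large and small cost.

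\begin{lemma}\label{lem:large}
If $r\le c$ and $k\ge C$, then the integral of $e^{-V}$ over $\{X\in L:k/2<\cost(U(X))\le k\}$ is at most $\tilde Ze^{-x_0k/20}$.
\end{lemma}

\begin{proof}
Fix a cell $\mathcal C$ from Lemma~\ref{lem:cover} and a member $U_0\in\mathcal C$. Let $X_0=\Pi_LU_0$, and for $Y\in L$ define
\[
\Phi(Y)=\sup_{U\in\mathcal C}\la\tilde f'(Y),U-X_0\ra .
\]
Suppose $X$ is in the domain of integration and $U=U(X)\in\mathcal C$. Put $Y=X-X_0$. By strong convexity,
\[
\tilde V(X-U)\ge\tilde V(Y)-\la\tilde f'(Y),U-X_0\ra+\tfrac18|U-X_0|^2\ge\tilde V(Y)-\Phi(Y)+\tfrac18\dist(U,L)^2 .
\]
Together with \eqref{eq:split} and $\cost(U)>k/2$, this gives $V(X)\ge\tilde V(Y)-\Phi(Y)+x_0k/8$. So the cell contributes at most $\tilde Ze^{-x_0k/8}\,\E_\pi e^\Phi$.

For $U\in\mathcal C$ we have $|\Pi_L(U-X_0)|\le x_0^2\sqrt k$ and $|U-X_0|\le2\sqrt k$. For $Y\in L$,
\[
\la\tilde f'(Y),U-X_0\ra=\tfrac12\la Y,\Pi_L(U-X_0)\ra-\la e(Y),U-X_0\ra .
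\]
Hence $\operatorname{Lip}(\Phi)\le4x_0^2\sqrt k$.

By symmetry $\E_\pi\tilde f'(Y)=0$, so $X_0$ may be replaced by $U_0$ when computing $\E_\pi\Phi$. We have $|U-U_0|\le3\sqrt k$, so Lemma~\ref{lem:nuclear} with $j=0$ and $n=2k$ gives $\|U-U_0\|_1\le Ck$. Since $\|\tilde f'(Y)\|\le\|Y\|/2$, it follows from \eqref{eq:pi} that $\E_\pi\Phi\le Crk$. The second part of \eqref{eq:pi} then gives $\E_\pi e^\Phi\le\exp(Crk+32x_0^4k)$.

Summing over the cells, the integral is at most
\[
\tilde Z\exp\big(-x_0k/8+32x_0^4k+Crk+C\sqrt k\big).
\]
As $32x_0^4\le x_0/100$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:small}
Let $k_0=10^{-6}s^{-2}$. If $r\le x_0/4$, then the integral of $e^{-V}$ over $\{X\in L:\|X\|>x_0,\ \cost(U(X))\le k_0\}$ is at most $\tilde Z\exp(-10^{-5}s^{-2})$.
\end{lemma}

\begin{proof}
Let $X$ be in this set and $U=U(X)$. Lemma~\ref{lem:nuclear} with $U'=0$, $j=0$ and $n=2k_0$ gives
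\[
|\Pi_LU|\le s\|U\|_1\le10^{-3}\big(2|U|+10\sqrt{k_0}\big).
\]
Since $|U|\le|\Pi_LU|+\sqrt{k_0}$, we obtain $|U|\le2\sqrt{k_0}$.

The function $\tilde f-f$ vanishes on $[-x_0,x_0]$ and has second derivative at most $1$. So $\tilde V(X)-V(X)\le\frac12|U|^2\le2k_0$, and the integral is at most $\tilde Ze^{2k_0}\,\pi(\|Y\|>x_0)$. The operator norm is $s$-Lipschitz on $L$, and its mean under $\pi$ is at most $x_0/2$. By \eqref{eq:pi} and a Chernoff bound, $\pi(\|Y\|>x_0)\le\exp(-x_0^2/(32s^2))$. Finally, $x_0^2/32-2\cdot10^{-6}>10^{-5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Since $s\le2r\le2c$, we may assume that $k_0$ exceeds the constant in Lemma~\ref{lem:large}. Add the bound of Lemma~\ref{lem:small} to those of Lemma~\ref{lem:large} for $k=2k_0,4k_0,8k_0,\dots$. This gives
\[
\int_{\|X\|>x_0}e^{-V}\le C\tilde Ze^{-c/s^2}.
\]
On $\{\|X\|\le x_0\}$ we have $V=\tilde V$. By \eqref{eq:pi} and Markov's inequality, this set has $\pi$-measure at least $1/2$. So $\int_{\|X\|\le x_0}e^{-V}\ge\tilde Z/2$, and the lemma follows.
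\end{proof}

\end{document}
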